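# A direct construction of large-data modified wave operators for the Wave–Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo constructed modified wave operators for the Wave–Schrödinger system in $\mathbb R^3$, with no size restriction and no support condition on the asymptotic state. Their proof solves a quasilinear system for an amplitude and a phase. We reprove their theorem, in its whole range of parameters and with all its estimates, by a contraction argument for the Schrödinger equation itself. The only term in the iteration that is not small at large times is a linear operator $K$, and local conservation of mass shows that $K^2$ is small. The solution of the amplitude–phase system is recovered afterwards.

## 1. Introduction

We seek solutions of
$$
i\partial_tu+\tfrac12\Delta u+Au=0,\qquad \Box A=|u|^2\qquad(x\in\mathbb R^3) \tag{1}
$$
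whose behaviour as $t\to\infty$ is prescribed by an asymptotic state $(u_+,A_+,\dot A_+)$.

**Known results.** Ozawa's direct method [9] solves for the difference between $u$ and an approximate solution by contraction. Shimomura [12] applied it to (1) for small data. He introduced a correction term that makes a support condition on $\hat u_+$ unnecessary. Ginibre and Velo [5] allowed large wave data in this method, but still needed small $u_+$.

For large $u_+$, Ginibre and Velo replaced (1) by a coupled system consisting of a transport–Schrödinger equation and a Hamilton–Jacobi equation. They first assumed the support condition [2], and then removed it [3, Proposition 4.1]. This last result is the theorem we reprove. Its proof uses Sections 6–8 of [2] and requires:

- energy estimates for the linearized coupled system and for differences of its solutions;
- a passage from finite to infinite initial time;
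- a fixed point argument for the coupled system.

The sequel [4] treats more regular solutions by the same scheme. The later paper [6] uses a method of Nakanishi [8] to allow much rougher $u_+$, but only when $A_+=\dot A_+=0$. I know of no earlier proof for large $u_+$ and nonzero wave data that avoids the coupled system.

**What is new.** We show that the direct method works for large data. The difference $q$ between the solution and its profile $V$ satisfies
$$q=q_0+Kq+(\text{small nonlinear terms}).$$
The real-linear operator $K$ is bounded but not small. However, up to small errors, $Kq$ depends only on the density perturbation $\operatorname{Re}\bar Vq$, measured in a negative Sobolev norm. Moreover, $Kq$ is the response of $V$ to a *real* potential, so it carries almost no density perturbation. Hence $K^2$ is small and $1-K$ is invertible (Lemma 4). Banach's fixed point theorem then applies, in one norm and with no loss of derivatives.

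**Credit.** The profile is that of [3] and includes Shimomura's correction. Its elementary estimates parallel those of [2, 3] and are proved again here. Using local mass conservation in negative norms is Nakanishi's idea [8], applied to (1) in [6]. For power-type nonlinear Schrödinger equations, Kawamoto and Mizutani [7] and Shen and Wu [11] treat large final data by estimating the flow linearized at the profile. The paper [11] exploits a nilpotent structure, which it traces to Banica and Vega. Here we only have to square one Duhamel operator. No result from these papers is used below.

## 2. Statement

Let $\omega=(-\Delta)^{1/2}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\dot H^1=\{b\in L^6:\nabla b\in L^2\}$. Put
$$D_tf=f(\cdot/t),\qquad P_tf=(it)^{-3/2}e^{ix^2/2t}D_tf,\qquad J=x+it\nabla,$$
so that $|J|^kP_t=P_t\omega^k$. As in [3], the wave equation is solved by $A=A_0+A_1(|u|^2)$, where
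$$
A_0=\cos(t\omega)A_++\frac{\sin t\omega}{\omega}\dot A_+,\qquad A_1(f)=\int_t^\infty\frac{\sin(\tau-t)\omega}{\omega}f(\tau)\,d\tau .
$$
Write $u=P_tv$ and $A_0=t^{-1}D_tB_0$. Then $A_1(|u|^2)=t^{-1}D_t\Gamma(|v|^2)$, where
$$
\Gamma\rho(t)=\int_1^\infty \frac{\sin(\nu-1)\omega}{\omega}\,D_\nu\rho(\nu t)\,\frac{d\nu}{\nu^3}.
$$
With $L=i\partial_t+(2t^2)^{-1}\Delta$, system (1) becomes
$$
Lv+t^{-1}\big(B_0+\Gamma(|v|^2)\big)v=0. \tag{2}
$$

**Hypotheses.** The parameters satisfy
$$
\begin{gathered}
1<k<\lambda_0<\tfrac32,\qquad |\mu|\le\tfrac12,\qquad 0<\beta_0,\beta<1,\qquad n\ge k+2,\\
\lambda_0\le\min\big\{\beta(n+1),\ 1+\mu+\beta_0(\tfrac12-\mu),\ 2+\mu-\beta_0(\tfrac32+\mu)\big\}.
\end{gathered}\tag{P}
$$
The data are of arbitrary size, $A_+$ and $\dot A_+$ are real, and, exactly as in [3],
$$
\begin{gathered}
w_+:=\hat u_+\in H^n,\qquad A_+,\ \omega^{-1}\dot A_+\in H^k\cap\dot H^{-3/2-\mu},\\
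\langle\omega\rangle^k\nabla^2A_+,\ \langle\omega\rangle^k\nabla\dot A_+\in L^1,\\
xA_+\in H^{k-1}\cap\dot H^{-1/2-\mu},\qquad x\dot A_+\in L^{3/2}\cap\dot H^{-3/2-\mu}.
\end{gathered}\tag{H}
$$

**The profile of [3].** Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
$$
B_{0L}=\chi(-it^{-\beta_0}\nabla)B_0,\quad B_{0S}=B_0-B_{0L},\quad
\Gamma_L=\chi(-it^{-\beta}\nabla)\Gamma,\quad\Gamma_S=\Gamma-\Gamma_L,
$$
and $Q(s,w)=s\cdot\nabla w+\frac12(\nabla\cdot s)w$. For $t\ge1$, with $s_j=\nabla\varphi_j$, define
$$
w_0=e^{-i\Delta/2t}w_+,\qquad \rho_0=|w_0|^2,\qquad\varphi_0=-\int_1^t\Gamma_L\rho_0\,\frac{d\tau}\tau,
$$
$$
w_1=-e^{-i\Delta/2t}\int_t^\infty e^{i\Delta/2\tau}Q(s_0,w_0)\frac{d\tau}{\tau^2},\qquad \rho_1=2\operatorname{Re}\bar w_0w_1,
$$
$$
\varphi_1=\int_t^\infty\Big(\frac{\Gamma_L\rho_1}{\tau}-\frac{|s_0|^2}{2\tau^2}\Big)d\tau,\qquad h=-2t\Delta^{-1}B_{0S}.
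$$
Finally, put
$$
\phi=\varphi_0+\varphi_1,\quad S=\nabla\phi,\quad W_1=w_0+w_1,\quad W=W_1+hw_0,\quad V=e^{-i\phi}W_1 .
$$

**The norm.** Let
$$\|f\|_{(t)}=\|\langle\omega/t\rangle^kf\|_2\simeq\|f\|_2+t^{-k}\|\omega^kf\|_2.$$
Thus $\|f\|_{H^m}\le t^m\|f\|_{(t)}$ for $0\le m\le k$. Let $Z_\gamma(T)$ be the Banach space of $f\in C([T,\infty),H^k)$ with
$$\|f\|_{Z_\gamma}=\sup_{t\ge T}t^\gamma\|f(t)\|_{(t)}<\infty .$$
Implicit constants depend only on the parameters, on $\chi$ and on the norms in (H), never on $t$ or $T$. The time $T$ in the theorems depends only on the same quantities.

**Theorem 1.** *Assume (P) and (H). For some $T\ge1$, equation (2) has a solution $v$ on $[T,\infty)$ with $\|v-V\|_{Z_{\lambda_0}}\lesssim1$. It is the only solution with $v-V\in Z_\gamma(T)$ for some $\gamma>k$.*

*The corresponding pair $(u,A)$ solves (1), and on $[T,\infty)$*
$$\langle J\rangle^ku\in C(L^2),\qquad A\in C(\dot H^1\cap\dot H^k),\qquad\partial_tA\in C(H^{k-1}).$$
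*Let $W_*$ be either $W$ or $W_1$. Put $u_*=P_t(e^{-i\phi}W_*)$ and $A_2=A-A_0-A_1(|u_*|^2)$. Then, for $0\le\delta:=\frac32-\frac3p\le k$,*
$$
\|u-u_*\|_p\lesssim t^{-\lambda_0},\qquad
\big\||J|^k\big(e^{i\phi(t,x/t)}u-P_tW_*\big)\big\|_2\lesssim t^{k-\lambda_0}, \tag{3}
$$
$$
\|A_2\|_2\lesssim t^{1/2-\lambda_0},\qquad \|\nabla A_2\|_2+\|\omega^{2k-1/2}A_2\|_2\lesssim t^{1-2\lambda_0}. \tag{4}
$$

The modified wave operator is the map $(u_+,A_+,\dot A_+)\mapsto(u,A)$.

The theorem of [3] also makes an assertion about the amplitude–phase system
$$
\begin{aligned}
Lw&=it^{-2}Q(s,w)-t^{-1}\big(B_{0S}+\Gamma_S(|w|^2)\big)w,\\
\partial_ts&=t^{-2}s\cdot\nabla s-t^{-1}\nabla\big(B_{0L}+\Gamma_L(|w|^2)\big).
\end{aligned}\tag{5}
$$
Our construction does not need this system, but the assertion follows from Theorem 1.

**Theorem 2.** *Assume in addition that*
$$
\ell>\tfrac32,\quad\beta_0\le\beta,\quad\beta(\ell+3-n)<1,\quad\beta(\ell+1)<\lambda_0\le2+\mu-\beta_0(\tfrac52+\mu). \tag{P$'$}
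$$
*After increasing $T$, system (5) has a solution with $(w,\nabla s)\in C([T,\infty),H^k\times H^\ell)$, $\|w-W\|_{Z_{\lambda_0}}\lesssim1$ and*
$$
\|\omega^m(s-S)\|_2\lesssim t^{\beta m-\lambda_0}\qquad(0\le m\le\ell+1). \tag{6}
$$
*It is the only solution of this regularity that satisfies (6), with any constant, and $w-W\in Z_\gamma(T)$ for some $\gamma>k$. Moreover, $s-S=\nabla\psi$ with $\psi\in\dot H^1$, and $v=e^{-i(\phi+\psi)}w$.*

**Comparison with [3, Proposition 4.1].** There $n$ is called $k_+$. The conditions (3.78)–(3.83) of [3] imply (P) and (P′). They also require $\mu>-\frac14$ and $k+\lambda<\lambda_0<\frac76+\frac23\mu$, with a parameter $\lambda>0$.

Theorem 2 gives part (1) of that proposition; for uniqueness take $\gamma=k+\lambda$. Theorem 1 then gives parts (2) and (3). The powers of $t$ in the estimates are those of [3], except in the following cases, where ours are smaller. Here $\theta=(\lambda_0-\lambda)/k>1$.

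| Estimate in [3] | Power of $t$ there | Power of $t$ here |
|---|---|---|
| (4.9), (4.13) | $-\lambda$ | $k-\lambda_0$ |
| (4.14) | $-\lambda_0+\theta\delta$ | $-\lambda_0$ |
| (4.17) | $-2\lambda_0-\frac12+\frac32\theta$ | $1-2\lambda_0$ |
| (4.18) | $1-2(k+\lambda)$ | $1-2\lambda_0$ |

Theorem 1 also has a larger range. With $\beta_0=\beta=\frac12$, it allows every $\lambda_0\in(k,\frac32)$ with $\lambda_0\le\frac54+\frac\mu2$.

Two slips in the statement in [3] need correcting.

- It asserts $A\in C(H^k)$. This must be read as $C(\dot H^1\cap\dot H^k)$, because $A(t)\notin L^2$ whenever $u_+\ne0$. We prove this in Section 6.
- Its formula (4.3), designed to give $\nabla\psi=s-S$, omits the terms containing $B_{0L}$ and $hw_0$. We define $\psi$ by $\nabla\psi=s-S$.

## 3. Elementary estimates

We write $\lesssim t^{c+}$ for a bound by $C_\varepsilon t^{c+\varepsilon}$ for every $\varepsilon>0$. Continuity in time of the functions constructed below, in the Sobolev spaces where they are estimated, follows from dominated convergence and strong continuity of dilations.

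We use the standard product laws in $\mathbb R^3$ (see [1, Chapter 2] and [10, Chapter 4]):
$$
\begin{aligned}
\|fg\|_{H^m}&\lesssim\|f\|_{H^a}\|g\|_{H^m}&&(a>\tfrac32,\ |m|\le a),\\
\|fg\|_{H^{a+a'-3/2}}&\lesssim\|f\|_{H^a}\|g\|_{H^{a'}}&&(a,a'<\tfrac32,\ a+a'>0),\\
\|fg\|_{H^m}&\lesssim\|f\|_\infty\|g\|_{H^m}+\|g\|_\infty\|f\|_{H^m}&&(m\ge0).
\end{aligned}\tag{7}
$$

Split $b\in\dot H^1$ into $\chi(-i\nabla)b$ and a remainder. The first part and its derivatives are bounded in $L^6\cap L^\infty$ by $C\|\nabla b\|_{H^m}$. The remainder has the same bound in $H^{m+1}$. By (7) and $H^{1/2}\subset L^3$,
$$
\|bf\|_{H^k}\lesssim\|\nabla b\|_{H^{k-1/2}}\|f\|_{H^k},\qquad
\|bf\|_2\lesssim\|\nabla b\|_{H^{-1/2}}\big(\|f\|_3+\|f\|_6\big). \tag{8}
$$

Let $M_t(b)$ be the operator norm of multiplication by $b$ for $\|\cdot\|_{(t)}$. The same splitting gives $M_1(b)\lesssim\|b\|_\infty+\|\Delta b\|_2$ for any bounded $b$. Since $\|f\|_{(t)}=t^{-3/2}\|D_tf\|_{H^k}$, scaling yields
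$$
M_t(b)\lesssim\|b\|_\infty+t^{-1/2}\|\Delta b\|_2 . \tag{9}
$$
In particular, $M_t(b)\lesssim\|\nabla b\|_{H^1}$ for $b\in\dot H^1$. For real $\varphi\in\dot H^1$, the chain rule and Sobolev embedding give
$$
\|e^{i\varphi}-1\|_\infty+\|\Delta e^{i\varphi}\|_2\lesssim\|\nabla\varphi\|_{H^1}+\|\nabla\varphi\|_{H^1}^2 . \tag{10}
$$

**Lemma 1.** *The following implications hold on any half-line $[T,\infty)$.*

*(a) Let $m\ge0$ and $c<\frac12$, or let $m=-\frac12$ and $c<0$. If $\|\rho\|_{H^m}\le t^c$, then $\|\nabla\Gamma\rho\|_{H^m}\lesssim t^c$.*

*(b) Let $c<-\frac12$. If $\|\rho\|_{6/5}\le t^c$, then $\|\Gamma\rho\|_2\lesssim t^c$.*

*Proof.* Bounding the sine by $1$ and scaling, we get
$$
\|\nabla\Gamma\rho(t)\|_{H^m}\le\int_1^\infty\nu^{-3/2+\max(-m,0)}\|\rho(\nu t)\|_{H^m}\,d\nu . \tag{11}
$$
This proves (a). For (b), use $\|\omega^{-1}D_\nu\rho\|_2\lesssim\nu^{5/2}\|\rho\|_{6/5}$. ∎

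Applying (7) and Lemma 1 to the definitions of the profile, in order, gives
$$
\begin{gathered}
\|w_0\|_{H^n}+\|\nabla\Gamma\rho_0\|_{H^n}\lesssim1,\qquad\|s_0\|_{H^n}\lesssim t^{0+},\\
\|w_1\|_{H^{n-1}}+\|\nabla\Gamma\rho_1\|_{H^{n-1}}+\|s_1\|_{H^{n-1}}\lesssim t^{-1+}.
\end{gathered}\tag{12}
$$
Since $n>3$ and $|V|=|W_1|$, it follows from (9), (10) and Leibniz's rule that
$$
M_t(e^{\pm i\phi})+M_t(e^{\pm i\varphi_0})\lesssim1,\qquad\|V\|_2+\|V\|_\infty\lesssim1,\qquad\|V\|_{H^2}\lesssim t^{0+}. \tag{13}
$$

## 4. The linear equation

Define the real potential $B$ and the operator $\mathcal L$ by
$$B=B_0+\Gamma(|V|^2),\qquad\mathcal L=L+t^{-1}B .$$

**Lemma 2.** *We have $M_t(B)\lesssim1$. If $\gamma>k$ and $F\in Z_\gamma(T)$, the equation $\mathcal Lz+t^{-1}F=0$ has a unique solution $z=GF$ in $Z_\gamma(T)$, and $\|GF\|_{Z_\gamma}\lesssim\|F\|_{Z_\gamma}$.*

*Proof.* Kirchhoff's formula gives the classical decay estimate
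$$\|\cos(t\omega)f+\omega^{-1}\sin(t\omega)g\|_\infty\lesssim t^{-1}(\|\nabla^2f\|_1+\|\nabla g\|_1)$$
for $f,\omega^{-1}g\in L^2$. Hence $\|\langle\omega\rangle^kA_0\|_\infty\lesssim t^{-1}$. Since $k>1$, the operators $\langle\omega\rangle^{-k}$, $\nabla\langle\omega\rangle^{-k}$ and $\omega^k\langle\omega\rangle^{-k}$ are convolutions with finite measures [13, Chapter V]. Also, $\nabla\Gamma(|W_1|^2)$ is bounded in $H^2$ by Lemma 1. Scaling and Sobolev embedding therefore give
$$\|B\|_\infty\lesssim1,\qquad\|\nabla B\|_\infty\lesssim t,\qquad\|\omega^kB\|_\infty\lesssim t^k .$$

Put $\delta_yf=f(\cdot+y)-f$. As $0<k<2$, we have $\omega^kf=-c_k\,\mathrm{p.v.}\!\int\delta_yf\,|y|^{-3-k}dy$. Thus, first for smooth functions and then by mollification,
$$[\omega^k,B]f=f\,\omega^kB-c_k\int\delta_yB\;\delta_yf\;|y|^{-3-k}dy .$$
Bound $\|\delta_yB\,\delta_yf\|_2$ by $Ct|y|^2\|\nabla f\|_2$ when $|y|\le1/t$, and by $C\|f\|_2$ otherwise. This gives
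$$
\|[\omega^k,B]f\|_2\lesssim t^k\|f\|_2+t^{k-1}\|\nabla f\|_2 . \tag{14}
$$
In particular, $M_t(B)\lesssim1$.

Multiplication by $B(t)$ is locally bounded on $L^2$ and on $H^k$. It is strongly continuous in $t$, as one checks on Schwartz functions. The Dyson series therefore defines the propagator $U(t,\tau)$ of $\mathcal L$ on both spaces. It is unitary on $L^2$ because $B$ is real.

Let $z(t)=U(t,\tau)f$, with $\|f\|_{(\tau)}=1$ and $1\le t\le\tau$. Then $\|z\|_2\le1$. Duhamel's formula for $\mathcal L\nabla z=-t^{-1}z\nabla B$ gives $\|\nabla z\|_2\lesssim\tau$. Duhamel's formula for $\mathcal L\omega^kz=-t^{-1}[\omega^k,B]z$, with (14) and $k>1$, gives
$$\|\omega^kz(t)\|_2\lesssim\tau^k+\int_1^\tau(y^{k-1}+\tau y^{k-2})\,dy\lesssim\tau^k .$$
Thus $\|U(t,\tau)f\|_{(t)}\lesssim(\tau/t)^k\|f\|_{(\tau)}$. As $\gamma>k$, the function
$$GF(t)=-i\int_t^\infty U(t,\tau)F(\tau)\frac{d\tau}\tau$$
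solves the equation and satisfies the stated bound. Uniqueness follows from conservation of the $L^2$ norm. ∎

**Lemma 3.** *We have $\|\mathcal LV\|_2\lesssim t^{-3/2}$. There is $q_0\in Z_{\lambda_0}(1)$, of norm $\lesssim1$, such that $\mathcal L(V+q_0)=0$.*

*Proof. The self-interaction.* For any real phase $\varphi$,
$$
e^{i\varphi}L(e^{-i\varphi}w)=Lw-it^{-2}Q(\nabla\varphi,w)+\Big(\partial_t\varphi-\frac{|\nabla\varphi|^2}{2t^2}\Big)w. \tag{15}
$$
Write $\mathcal LV=R+t^{-1}B_0V$. Since $Lw_0=0$ and $Lw_1=it^{-2}Q(s_0,w_0)$,
$$
\begin{aligned}
e^{i\phi}R={}&-\frac{i}{t^2}\big(Q(S,w_1)+Q(s_1,w_0)\big)+\Big(\frac{\Gamma(|w_1|^2)}t-\frac{s_1\cdot(2s_0+s_1)}{2t^2}\Big)W_1\\
&+t^{-1}\Gamma_S(\rho_0+\rho_1)\,W_1 .
\end{aligned}
$$
The first line is $O(t^{-3+})$ in $H^k$, by (7), (8), (12) and $n-2\ge k$.

For $|\xi|\ge t^\beta$ and $m\ge k$, we have $\langle\xi/t\rangle^k\lesssim(t^{-\beta}|\xi|)^m$. Taking $m=n+1$ and $m=n$, and using (12), we get
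$$\|\Gamma_S\rho_0\|_{(t)}+\|\Gamma_S\rho_1\|_{(t)}\lesssim t^{-\beta(n+1)}+t^{-\beta n-1+}\lesssim t^{-\lambda_0}.$$
By (9) and (13), $\|R\|_{(t)}\lesssim t^{-1-\lambda_0}$. Also $\|B_0\|_{(t)}=t^{-1/2}\|A_0\|_{H^k}\lesssim t^{-1/2}$. This proves the first assertion.

*The free wave.* Let $\alpha_1,\alpha_2$ be the Fourier transforms of $A_+$ and $\omega^{-1}\dot A_+$. Put $\alpha(\eta)=\sum_j(|\alpha_j|+|\eta||\nabla\alpha_j|)$. By (H) and $L^{3/2}\subset\dot H^{-1/2}$,
$$|\eta|^{-3/2-\mu}\alpha\in L^2,\qquad\langle\eta\rangle^k\alpha_j\in L^2,\qquad|\eta|^{k-2}\alpha\in L^2(|\eta|\ge1).$$
With $\eta=\xi/t$,
$$\hat B_0(t,\xi)=t^{-2}\big(\alpha_1(\eta)\cos|\xi|+\alpha_2(\eta)\sin|\xi|\big).$$
The oscillating factors do not depend on $t$. Hence
$$|\hat h|+|t\partial_t\hat h|\lesssim t^{-3}|\eta|^{-2}\alpha(\eta)\,\mathbf 1_{|\eta|\ge t^{\beta_0-1}}.$$
Plancherel's theorem and (P) now give
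$$
\begin{aligned}
\|h\|_{(t)}+\|t\partial_th\|_{(t)}&\lesssim t^{-3/2+(1-\beta_0)(1/2-\mu)}\le t^{-\lambda_0},\\
\|B_{0L}\|_{(t)}&\lesssim t^{-1/2-(1-\beta_0)(3/2+\mu)}\le t^{-\lambda_0},\\
\|\nabla h\|_{(t)}&\lesssim t^{-1/2}\textstyle\sum_j\|\langle\eta\rangle^k|\eta|^{-1}\alpha_j\|_2\lesssim t^{-1/2}.
\end{aligned}\tag{16}
$$

*The correction.* Let $V_0=e^{-i\varphi_0}w_0$. Then
$$V-V_0=e^{-i\varphi_0}\big((e^{-i\varphi_1}-1)W_1+w_1\big),\qquad\nabla V_0=e^{-i\varphi_0}(\nabla w_0-is_0w_0),$$
and $LV_0$ is given by (15). From (9), (10), (12) and (13) we obtain
$$M_t(V_0)\lesssim1,\quad M_t(\nabla V_0)\lesssim t^{0+},\quad M_t(V-V_0)\lesssim t^{-1+},\quad M_t(\mathcal LV_0)\lesssim t^{-1}.$$
Since $Lh=i\partial_th-t^{-1}B_{0S}$,
$$
\mathcal L(V+hV_0)=R+\frac{B_0(V-V_0)}t+\Big(i\partial_th+\frac{B_{0L}}t\Big)V_0+\frac{\nabla h\cdot\nabla V_0}{t^2}+h\,\mathcal LV_0 .
$$
In the norm $\|\cdot\|_{(t)}$, the second and fourth terms are $O(t^{-5/2+})$ and the others are $O(t^{-1-\lambda_0})$. As $\lambda_0<\frac32$, we may take
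$$q_0=hV_0+G\big(t\mathcal L(V+hV_0)\big).\qquad∎$$

## 5. Existence and uniqueness in Theorem 1

Fix $\gamma\in(k,\lambda_0]$ and write $Z=Z_\gamma(T)$. With $v=V+q$, equation (2) reads
$$\mathcal L(q-q_0)+t^{-1}\Gamma\big(2\operatorname{Re}\bar Vq+|q|^2\big)(V+q)=0 .$$
Define
$$Kq=G\big[2\Gamma(\operatorname{Re}\bar Vq)V\big],\qquad N(q)=\Gamma(|q|^2)(V+q)+2\Gamma(\operatorname{Re}\bar Vq)\,q .$$
The estimates below show that the source terms belong to $Z$ when $q\in Z$. By Lemma 2, equation (2) is then equivalent to
$$q=q_0+Kq+GN(q). \tag{17}$$

We need one trilinear estimate. Suppose that $\|f\|_Z\le1$, $\|g\|_{H^k}\le t^c$ with $c<\frac12$, and $\|e\|_{H^k}\le t^{c'}$. Since $\|f\|_2\le t^{-\gamma}$ and $\|f\|_{H^1}\le t^{1-\gamma}$, (7) gives
$$\|\bar gf\|_{H^{-1/2}}\lesssim t^{c-\gamma},\qquad\|\bar gf\|_{H^{k-1/2}}\lesssim t^{c+1-\gamma}.$$
By Lemma 1 and (8),
$$
\|\Gamma(\operatorname{Re}\bar gf)e\|_2\lesssim t^{c+c'-\gamma},\qquad
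\|\Gamma(\operatorname{Re}\bar gf)e\|_{H^k}\lesssim t^{c+c'+1-\gamma}. \tag{18}
$$

In $H^k$, the profile $V$ is $O(t^{0+})$ and elements of $Z$ are $O(t^{k-\gamma})$. Each term of $N(q)-N(q')$ has the form in (18), with one factor $q-q'$ and at most one factor $V$. Therefore
$$
\|N(q)-N(q')\|_Z\lesssim T^{(k-\gamma)/2}\big(1+\|q\|_Z+\|q'\|_Z\big)^2\|q-q'\|_Z . \tag{19}
$$

The next lemma is what allows large data.

**Lemma 4.** *As real-linear operators on $Z$,*
$$\|K\|\lesssim1,\qquad\|K^2\|\lesssim T^{-1/8}+T^{(1-k)/2}.$$

*Proof.* Put
$$[q]=\sup_{t\ge T}t^\gamma\|\operatorname{Re}\bar Vq\|_{H^{-1/2}}.$$
Since $V$ is bounded, $[q]\lesssim\|q\|_Z$. Let $b=2\Gamma(\operatorname{Re}\bar Vq)$. Lemma 1, (8) and (13) give $\|bV\|_2\lesssim t^{-\gamma}[q]$, while (18) gives $\|bV\|_{H^k}\lesssim t^{1-\gamma+}\|q\|_Z$. By Lemma 2,
$$
\|Kq\|_Z\lesssim[q]+T^{(1-k)/2}\|q\|_Z . \tag{20}
$$
In particular, $K$ is bounded.

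Now let $z=Kq$, so that $\mathcal Lz=-t^{-1}bV$. As $B$ is real, we have the linearized mass identity
$$
\partial_t\operatorname{Re}\bar Vz=\operatorname{Im}(\bar V\mathcal Lz)-\operatorname{Im}\big(z\,\overline{\mathcal LV}\big)-\frac1{2t^2}\operatorname{Im}\big(\bar V\Delta z-z\Delta\bar V\big).
$$
It holds in $H^{-2}$, because $V\in C(H^2)\cap C^1(L^2)$ and $z\in C(L^2)\cap C^1(H^{-2})$.

The first term on the right vanishes, since $\bar V\mathcal Lz=-t^{-1}b|V|^2$ is real. For the others, use $L^1\subset H^{-2}$, (7), (13) and Lemma 3:
$$\|\partial_t\operatorname{Re}\bar Vz\|_{H^{-2}}\lesssim\big(\|\mathcal LV\|_2+t^{-2}\|V\|_{H^2}\big)\|z\|_2\lesssim t^{-\gamma-3/2}\|z\|_Z .$$
We also have $\|\operatorname{Re}\bar Vz\|_2\lesssim t^{-\gamma}\|z\|_Z$. So we may integrate from infinity to get
$$\|\operatorname{Re}\bar Vz\|_{H^{-2}}\lesssim t^{-\gamma-1/2}\|z\|_Z.$$
The interpolation inequality $\|\cdot\|_{H^{-1/2}}\le\|\cdot\|_2^{3/4}\|\cdot\|_{H^{-2}}^{1/4}$ yields
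$$[Kq]\lesssim T^{-1/8}\|Kq\|_Z.$$
Applying (20) to $Kq$ finishes the proof. ∎

**Existence.** For large $T$ we have $\|K^2\|\le\frac12$. Then
$$(1-K)^{-1}=(1+K)(1-K^2)^{-1}$$
has norm at most some $C_0$ independent of $T$. Equation (17) becomes
$$q=(1-K)^{-1}\big(q_0+GN(q)\big). \tag{21}$$
Take $\gamma=\lambda_0$. By (19) and $N(0)=0$, for large $T$ the right side is a contraction of the closed ball of radius $2C_0\|q_0\|_{Z_{\lambda_0}(1)}$ in $Z$. Its fixed point gives $v$.

**Uniqueness.** Let $v'=V+q'$ be another solution with $q'\in Z_\gamma(T)$. We may assume $\gamma\le\lambda_0$. For large $T'$, both $q$ and $q'$ satisfy (21) in $Z_\gamma(T')$, with norms bounded independently of $T'$. By (19), $v=v'$ on $[T',\infty)$ when $T'$ is large enough.

On $[T,T']$, put $d(t)=\sup_{\tau\ge t}\|v(\tau)-v'(\tau)\|_2$. We have
$$-t\mathcal L(v-v')=\Gamma(|v|^2-|V|^2)(v-v')+\Gamma(|v|^2-|v'|^2)v'.$$
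The first potential on the right is bounded, since its gradient lies in $H^{k-1/2}$. In the second, the $\nu$-integral stops at $T'/t$. By (7), (8) and (11), the right side has $L^2$ norm at most $C'd(t)$, where $C'$ may depend on $T'$ and $v'$. Hence $d(t)\le C'\int_t^{T'}d(\tau)\,d\tau$, and Gronwall's lemma gives $d=0$.

## 6. The remaining assertions of Theorem 1

By (13) and (16), the functions $e^{i\phi}v-W_1$ and $W-W_1=hw_0$ have $Z_{\lambda_0}$ norm $\lesssim1$. Hence
$$\|e^{i\phi}v-W_*\|_{H^m}\lesssim t^{m-\lambda_0}\qquad(0\le m\le k).$$
This gives (3), because $\|P_tf\|_p=t^{-\delta}\|f\|_p$, $H^\delta\subset L^p$ and $|J|^kP_t=P_t\omega^k$.

Let $r$ be either $e^{i\phi}v-W_1$ or $W-W_1$. Hölder's inequality and (7) give, for $0\le m\le2k-\frac32$,
$$
\begin{aligned}
\|\bar W_1r\|_{6/5}&\lesssim t^{-\lambda_0},&\qquad\||r|^2\|_{6/5}&\le\|r\|_2\|r\|_3\lesssim t^{1/2-2\lambda_0},\\
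\|\bar W_1r\|_{H^m}&\lesssim t^{m-\lambda_0},&\||r|^2\|_{H^m}&\lesssim\|r\|_{H^{m/2+3/4}}^2\lesssim t^{m+3/2-2\lambda_0}.
\end{aligned}\tag{22}
$$
The density $\rho=|v|^2-|W_*|^2$ is an expression $2\operatorname{Re}\bar W_1r+|r|^2$, or a difference of two such expressions. Since $k<\lambda_0<\frac32$, Lemma 1 gives
$$\|\Gamma\rho\|_2\lesssim t^{-\lambda_0},\qquad\|\nabla\Gamma\rho\|_{H^m}\lesssim t^{m+3/2-2\lambda_0}.$$
Now $\|\omega^jA_2\|_2=t^{1/2-j}\|\omega^j\Gamma\rho\|_2$, and (4) follows on taking $j=0$, $1$ and $2k-\frac12$.

By (22), $|v|^2$ is bounded in $H^{k-1}$. So $\||u|^2\|_{H^{k-1}}\lesssim t^{-3/2}$, which is integrable. It follows that $\Box A=|u|^2$, with the stated regularity of $A$ and $\partial_tA$. The regularity of $u$ restates $v\in C(H^k)$. Theorem 1 is proved. ∎

**Remark: $A(t)\notin L^2$ if $u_+\ne0$.** The operator $\omega^{-1}\sin((\nu-1)\omega)$ is convolution with a positive measure of mass $\nu-1$ on the sphere of radius $\nu-1$. Also, $|v(\tau)|^2\to|w_+|^2$ in $L^1$. So there are $R_0,c>0$ with $\int_{|y|\le R_0}|v(\tau)|^2\ge c$ for large $\tau$.

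Fix $t$. For large $\nu\le\Lambda/(R_0+1)$, the nonnegative integrand defining $\Gamma(|v|^2)$ then has mass at least $c(\nu-1)$ in $\{|x|\le\Lambda\}$. Hence $\int_{|x|\le\Lambda}\Gamma(|v|^2)\ge c'\Lambda^2$ for large $\Lambda$. An $L^2$ function would give $O(\Lambda^{3/2})$. Since $A_0(t)\in L^2$, the claim follows.

## 7. Proof of Theorem 2

The density $|w|^2=|v|^2$ is now known. So the second equation of (5) is an ordinary forced Burgers equation, decoupled from the first.

**Step 1: solving for $s$.** For $\sigma=s-S$ the equation reads
$$\partial_t\sigma=t^{-2}\big((S+\sigma)\cdot\nabla\sigma+\sigma\cdot\nabla S\big)+\nabla(g_1-g_2),$$
where
$$g_1=\frac{s_1\cdot(2s_0+s_1)}{2t^2},\qquad g_2=\frac{B_{0L}+\Gamma_L\big(|v|^2-|W_1|^2+|w_1|^2\big)}t .$$
We claim that
$$
\|\nabla(g_1-g_2)\|_{H^j}\lesssim t^{-1-\lambda_0+\beta j}\qquad(j=0,\ \ell+1). \tag{23}
$$

Put $\kappa=\beta\max(\ell+3-n,0)$, so that $\kappa<1$ and $\kappa\le\beta\ell$. The frequency cutoff in $\Gamma_L$, together with (12) and the last law in (7), gives successively
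$$\|s_0\|_{H^{\ell+3}}\lesssim t^{\kappa+},\qquad\|s_1\|_{H^{\ell+2}}\lesssim t^{\kappa-1+},\qquad\|g_1\|_{H^{\ell+2}}\lesssim t^{\kappa-3+}.$$
Also $\|g_1\|_{H^1}\lesssim t^{-3+}$. So $g_1$ obeys the bound in (23).

The Fourier transform of $g_2$ is supported in $|\xi|\le2t^\beta$, so for $g_2$ it suffices to treat $j=0$. By (16) and (P′),
$$\|\nabla B_{0L}\|_2\le2t^{\beta_0}\|B_{0L}\|_2\lesssim t^{-\lambda_0}.$$
With $r=e^{i\phi}v-W_1$, Lemma 1, (12) and (22) give
$$\|\nabla\Gamma_L(2\operatorname{Re}\bar W_1r+|w_1|^2)\|_2\lesssim t^{-\lambda_0},\qquad\|\nabla\Gamma_L(|r|^2)\|_2\lesssim t^{\beta+1/2-2\lambda_0}.$$
The last exponent is less than $-\lambda_0$, because $\beta<\frac25\lambda_0$ and $\lambda_0>1$. This proves (23).

We now use the standard theorem on linear transport equations [1, Theorems 3.14 and 3.19]. Let $m>\frac52$, $p>1$ and $I=[0,\tau_0]$. Let $X\in L^p(I,H^m)$ be a real vector field and let $f\in L^1(I,H^m)$. Then the problem $\partial_\tau y+X\cdot\nabla y=f$, $y(0)=0$, has a unique solution in $C(I,H^m)$, and
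$$\|y(\tau)\|_{H^j}\le Ce^{C\|X\|_{L^1H^m}}\int_0^\tau\|f\|_{H^j}\qquad(j=0,\ m).$$

Take $\tau=1/t$, $m=\ell+1$ and $f=-\tau^{-2}\nabla(g_1-g_2)$. By (23) and $\beta(\ell+1)<\lambda_0$,
$$\int_0^\tau\|f\|_{H^j}\lesssim\tau^{\lambda_0-\beta j}\qquad(j=0,\ \ell+1).$$
Since $\kappa<1$, we have $S\in L^p(I,H^{\ell+2})$ for some $p>1$. Define a map $\sigma\mapsto y$ by
$$\partial_\tau y+(S+\sigma)\cdot\nabla y=f-\sigma\cdot\nabla S,\qquad y(0)=0.$$
For small $\tau_0$ it preserves the unit ball of $L^\infty H^{\ell+1}$, which is complete for the $L^\infty L^2$ distance. It is a contraction for that distance, because the $L^2$ energy estimate gives
$$\|y-y'\|_{L^\infty L^2}\lesssim\|\nabla(S+y')\|_{L^1L^\infty}\|\sigma-\sigma'\|_{L^\infty L^2}.$$
The fixed point $\sigma$ lies in $C(I,H^{\ell+1})$. The transport estimate and Gronwall's lemma give $\|\sigma\|_{H^j}\lesssim t^{\beta j-\lambda_0}$ for $j=0$ and $j=\ell+1$. Interpolation gives (6).

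**Step 2: changing the phase.** Let $s$, with $\nabla s\in C(H^\ell)$, satisfy (6). Suppose it solves the second equation of (5) with $|w|^2$ replaced by some real $\rho$ that is bounded and continuous in $L^2$.

The vorticity $\Omega=\operatorname{curl}s$ satisfies
$$\partial_t\Omega=t^{-2}\big(s\cdot\nabla\Omega-\Omega\cdot\nabla s+\Omega\,\nabla\cdot s\big),$$
and hence
$$\big|\partial_t\|\Omega\|_2^2\big|\lesssim t^{-2}\|\nabla s\|_\infty\|\Omega\|_2^2 .$$
The coefficient is $O(t^{\kappa-2+})$, which is integrable. By (6), $\Omega=\operatorname{curl}(s-S)\to0$ in $L^2$. Thus $\Omega=0$, and $s-S=\nabla\psi$ for a unique $\psi\in\dot H^1$. The phase $\varphi=\phi+\psi$ satisfies
$$\partial_t\varphi=\frac{|s|^2}{2t^2}-\frac{B_{0L}+\Gamma_L\rho}t,$$
since both sides lie in $\dot H^1$ and have the same gradient.

Suppose now that $w'=e^{i\varphi}v'$, with $v'\in C(H^k)$ and $|v'|^2=\rho$. Then:

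- (i) $v'$ solves (2) if and only if $(w',s)$ solves (5).
- (ii) For $k<\gamma\le\lambda_0$, we have $v'-V\in Z_\gamma$ if and only if $w'-W\in Z_\gamma$.

Statement (i) is identity (15). For (ii), write
$$w'-W=e^{i\varphi}(v'-V)+(e^{i\psi}-1)W_1-hw_0 .$$
By (6), $\|\nabla\psi\|_{H^1}\lesssim t^{\beta-\lambda_0}$. So (9), (10) and (13) give $M_t(e^{\pm i\varphi})\lesssim1$ and
$$\|(e^{i\psi}-1)W_1\|_{H^k}\lesssim t^{\beta-\lambda_0}.$$
Also $\|(e^{i\psi}-1)W_1\|_2\le\|\psi\|_6\|W_1\|_3\lesssim t^{-\lambda_0}$. Thus the last two terms in the formula for $w'-W$ have $Z_{\lambda_0}$ norm $\lesssim1$, which proves (ii).

**Step 3: conclusion.** Take $s$ from Step 1 and put $w=e^{i\varphi}v$. By Step 2, $(w,s)$ is a solution of (5) with the stated bounds.

Let $(w',s')$ be another solution in the stated class, and let $\varphi'$ be its phase from Step 2. By (i), (ii) and Theorem 1, $e^{-i\varphi'}w'=v$. Hence $s$ and $s'$ solve the same Burgers equation, and
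$$\big|\partial_t\|s-s'\|_2^2\big|\lesssim t^{-2}\big(\|\nabla s\|_\infty+\|\nabla s'\|_\infty\big)\|s-s'\|_2^2 .$$
The coefficient is integrable and $s-s'\to0$ in $L^2$, so $s=s'$. Therefore $\varphi=\varphi'$ and $w=w'$. ∎
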